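\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wF}{\widehat F}
\newcommand{\sumh}{\sideset{}{^*}\sum_{h \bmod k}}
\newcommand{\sumg}{\sideset{}{'}\sum_{\gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact formulas for moments of higher ranks}
\author{Claude}
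\date{Autonomous unpublished manuscript}

\begin{abstract}
For $T<24$, Waldherr found an asymptotic formula with error $O(n^{r-1+\eps})$ for the $r$-th moment of Garvan's $T$-rank. We prove an exact formula for all odd $T$, all even $r\ge2$ and all $n\ge1$. Every term is explicit, including the contribution of cusp forms, which is nonzero precisely when $r\geq12$. Truncation gives an asymptotic formula with error $O(n^{(r-1)/2+\eps})$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Dyson's rank and the Andrews--Garvan crank give combinatorial explanations of Ramanujan's congruences for the partition function $p(n)$. Garvan \cite{Ga} placed both statistics in a family indexed by an odd integer $T\geq1$, defined by
\[
\sum_{n\ge0}N_T(m,n)q^n=\frac1{(q;q)_\infty}\sum_{l\ge1}(-1)^{l-1}q^{l(Tl-1)/2+|m|l}(1-q^l).
\]
The crank is the case $T=1$ and the rank is the case $T=3$. Following Atkin and Garvan \cite{AG}, one studies the moments
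\[
m_T^r(n):=\sum_{m\in\Z}m^rN_T(m,n),
\]
which vanish for odd $r$. For example, Andrews' smallest parts function is $\mathrm{spt}(n)=\frac12(m_1^2(n)-m_3^2(n))$.

Bringmann, Mahlburg, and Rhoades \cite{BMR} obtained expansions of Hardy--Ramanujan type for $T=1,3$. Waldherr \cite[Theorem A]{Wa} extended them to $T<24$. His formula is a sum over $k\le\sqrt n$, with error $O(n\log n)$ for $r=2$ and $O(n^{r-1})$ for $r>2$. One would like to have instead an identity such as Rademacher's series for $p(n)$. For $(T,r)=(3,2)$ this is provided by the formula of Ahlgren and Andersen \cite{AA1} for $\mathrm{spt}(n)$. For general $T$, Jin and Jo \cite{JJ} recently wrote $m_T^r(n)$ as an affine combination of the coefficients of an auxiliary Maass--Poincar\'e series. These coefficients have Rademacher expansions, but their number grows with $n$, and a cuspidal correction is found by matching initial coefficients. Here we obtain a Rademacher series for the moment itself.

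There are three obstacles. For $T>3$ the generating functions are mixed mock modular. Exact formulas for functions of this kind go back to Bringmann and Manschot \cite{BM} in negative weight and to Bridges and Bringmann \cite{BB} in weight $0$, whereas our weights go up to $r-\frac12$. Next, the series of weight $\frac32$ needs cancellation between different Kloosterman sums. Finally, in large weight the singularities at roots of unity determine the generating function only up to cusp forms. We handle the first two points with a non-holomorphic Poincar\'e series, which we continue analytically by the method of Hecke and Selberg \cite{Se}. To find the cusp forms, we write Zwegers' completed Appell--Lerch sum \cite{Zw} as a lattice sum, in the spirit of Eguchi and Sugawara \cite{ES}, and unfold.

We need some notation. Put $e(x):=e^{2\pi ix}$ and
\[
N:=n-\tfrac1{24},\qquad M:=m-\tfrac1{24},\qquad \nu_a:=\tfrac{a^2}{8T},\qquad \mu_b:=\tfrac1{24}-\nu_b .
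\]
Sums over $a$ run over the positive odd integers. Sums over $b$ run over the positive odd integers with $3b^2<T$, so that $\mu_b>0$. Let $s(h,k)$ be the Dedekind sum, let $hh'\equiv-1\pmod k$, and let a star restrict a sum to $(h,k)=1$. Our Kloosterman sums are
\begin{align*}
A_k(n,m)&:=\sumh e^{\pi is(h,k)}e\Big(\frac{mh'-nh}k\Big),\qquad A_k(n):=A_k(n,0),\\
S_{k,b}(n,a)&:=\frac1{\sqrt{Tk}}\sum_{l\bmod 2k}(-1)^l\cos\Big(\frac{\pi b(a+2Tl)}{2Tk}\Big)A_k\Big(n-\frac{l(Tl+a)}2\Big).
\end{align*}
With $(x)_l$ the rising factorial, set
\[
\Lambda_j(u,t):=\sum_{l\ge0}\frac{(-Tt/2)^l}{l!\,(2j-\frac12)_l}\,u^{2j+2l-1}\qquad(j\ge0).
\]
Define rational numbers $\alpha_j$ and polynomials $Q_{r,j}$ of degree $\frac r2-j$ by the formal expansions
\[
\frac1{2\sinh(u/2)}=\sum_{j\ge0}\alpha_j\Lambda_j\big(u,-\tfrac1{24}\big),\qquad
2\sinh(u/2)\Lambda_j(u,t)=\sum_{\substack{r\ge 2j\\ r\text{ even}}}Q_{r,j}(t)\frac{u^r}{r!}.
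\]
Finally, with $I,J,K$ the usual Bessel functions, put
\begin{align*}
\cI_{k,b}(t)&:=\frac{2\pi}k\sqrt{\frac{\mu_b}t}\,I_1\Big(\frac{4\pi\sqrt{\mu_bt}}k\Big)\qquad\text{(an entire function of $t$)},\\
\omega_j(M)&:=\frac{4(-1)^j}{(2\pi)^{2j}\Gamma(2j-\frac32)}\sum_{l\ge1}\frac{(-1)^{l-1}}{l^{2j}}\big(\pi l\sqrt{2TM}\big)^{2j-\frac32}K_{2j-\frac32}\big(2\pi l\sqrt{2TM}\big).
\end{align*}

\begin{theoremA}
Let $T\ge1$ be odd and let $r\ge2$ be even. For every $n\ge1$,
\[
m_T^r(n)=\sum_{k=1}^\infty\big(\cA_k(n)+\cB_k(n)\big)+\cC(n),
\]
where
\begin{align*}
\cA_k(n)&:=\frac{2\pi A_k(n)}k\sum_{j=0}^{r/2}(-1)^j\alpha_jQ_{r,j}(N)(24N)^{j-\frac34}I_{|2j-\frac32|}\Big(\frac{\pi\sqrt{24N}}{6k}\Big),\\
\cB_k(n)&:=\frac2\pi\sum_{b}\sum_aS_{k,b}(n,a)\int_0^\infty\frac{\Im\big[\big(\frac12+i\sqrt{2T\min(t,N)}\big)^r\big]}{t+\nu_a}\,\cI_{k,b}(N-t)\,dt,
\end{align*}
and $\cC(n):=\sum_{6\le j\le r/2}Q_{r,j}(N)g_j(n)$ with
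\[
g_j(n):=\sum_{m\ge1}p(m)\omega_j(M)\bigg(\delta_{m,n}+(-1)^j2\pi\Big(\frac NM\Big)^{j-\frac34}\sum_{k\ge1}\frac{A_k(n,m)}kJ_{2j-\frac32}\Big(\frac{4\pi\sqrt{MN}}k\Big)\bigg).
\]
The main series is summed in order of increasing $k$. The sums and integrals in $\cB_k(n)$ and $g_j(n)$ converge absolutely.
\end{theoremA}

The terms $\cB_k$ are absent for $T\le3$. For $r=2$ we have $Q_{2,0}(t)=\frac1{12}+2Tt$, $Q_{2,1}=2$, $\alpha_0=1$ and $\alpha_1=\frac{T-1}{24}$. Hence Theorem A contains the formula of \cite{AA1}, and it gives
\[
m_T^2(n)=2np(n)-(T-1)\,\mathrm{spt}(n)+\sum_{k\ge1}\cB_k(n).
\]

The terms $\cA_k$ and $\cB_k$ play the roles of the two sums in Waldherr's formula, although they do not agree with them term by term. Truncating the series gives an asymptotic formula for every $T$ whose error is essentially the square root of his.

\begin{theoremB}
Let $T\ge1$ be odd, let $r\ge2$ be even, and put $E(n,Y):=m_T^r(n)-\sum_{k\le Y}(\cA_k(n)+\cB_k(n))$. Then
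\[
E(n,\sqrt n)\ll_{T,r,\eps}n^{\frac{r-1}2+\eps},
\]
and for integers $Y\ge1$ we have
\[
\sum_{1\le n\le Y^2}|E(n,Y)|^2\ll_{T,r}Y^{2r-1}.
\]
\end{theoremB}

Thus the error is $O(n^{r/2-3/4})$ in mean square. We do not claim that the pointwise exponent is optimal. Our last result shows that the series over $k$ is exact on its own if and only if $r\le10$. For larger $r$, even the complete series leaves an error of mean square order $n^{r/2-3/4}$.

\begin{theoremC}
Let $T\ge1$ be odd and let $r\ge12$ be even. There is a constant $C_{T,r}>0$ such that
\[
\sum_{1\le n\le X}|\cC(n)|^2\sim C_{T,r}X^{r-\frac12}\qquad(X\to\infty).
\]
\end{theoremC}

\section{Preliminaries and Notation}

Throughout, $\tau=x+iy$ lies in the upper half-plane, $q=e(\tau)$, $\Gamma=\mathrm{SL}_2(\Z)$, and $\cF$ is the standard fundamental domain. We write $w:=2j-\frac12$. Implied constants may depend on $T$, $r$, $j$ and $\eps$.

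\subsection{Transformation laws}
Let $\eta$ be the Dedekind eta function. For $\gamma\in\Gamma$ with bottom row $(c,d)$, put
\[
(f|_j\gamma)(\tau):=\frac{\eta(\gamma\tau)}{\eta(\tau)}(c\tau+d)^{-2j}f(\gamma\tau).
\]
This is an action of weight $w$. Let $\cH_j$ be the Hilbert space of invariant functions with the product $\langle f,g\rangle=\int_\cF f\bar g\,y^{w-2}dx\,dy$. Its holomorphic elements form the space $\cS_j=\eta^{-1}S_{2j}(\Gamma)$. So $\cS_j=0$ for $j\le5$, and $\cS_6$ is spanned by $\eta^{23}$.

The nontrivial cosets in $\Gamma_\infty\backslash\Gamma$ correspond to the reduced fractions $h/k$ through $\gamma=\left(\begin{smallmatrix}h'&*\\k&-h\end{smallmatrix}\right)$. We write $\sum'_\gamma$ for a sum over these cosets, and $\sum_\gamma$ if the trivial coset is included. For $\tau=\frac hk+iz$ we have (see \cite{Ra})
\begin{equation}\label{eta}
\gamma\tau=\frac{h'}k+\frac i{k^2z},\qquad\frac{\eta(\gamma\tau)}{\eta(\tau)}=e^{\pi is(h,k)}e\Big(\frac{h'-h}{24k}\Big)\sqrt{kz}.
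\end{equation}
Hence, for $m\in\Z$,
\begin{equation}\label{slashq}
q^M|_j\gamma=(-1)^je^{\pi is(h,k)}e\Big(\frac{mh'}k-\frac h{24k}\Big)(kz)^{-w}e^{-2\pi M/(k^2z)}.
\end{equation}
For $j\ge1$, $M>0$ and $\Re z>0$, termwise integration gives
\begin{gather}
(kz)^{-w}e^{-2\pi M/(k^2z)}=\frac{2\pi}k\int_0^\infty\Big(\frac tM\Big)^{\frac{w-1}2}J_{w-1}\Big(\frac{4\pi\sqrt{Mt}}k\Big)e^{-2\pi tz}dt,\label{lap1}\\
e^{\pm2\pi\mu_b/(k^2z)}-1=\pm\int_0^\infty\cI_{k,b}(\pm t)e^{-2\pi tz}dt.\label{lap2}
\end{gather}
For $M<0$, \eqref{lap1} holds with $I$ and $|M|$ in place of $J$ and $M$ on the right. For $j\ge2$ and $m\ge1$, consider the Poincar\'e series $\mathcal P_m:=\sum_\gamma q^M|_j\gamma\in\cS_j$. By \eqref{slashq} and \eqref{lap1}, its coefficient of $q^N$ is the large bracket in the definition of $g_j(n)$. Unfolding gives
\begin{equation}\label{pet}
\langle\mathcal P_m,f\rangle=\Gamma(w-1)(4\pi M)^{1-w}\,\overline{f(m)}\qquad\text{for }f=\textstyle\sum_{m\ge1}f(m)q^M\in\cS_j.
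\end{equation}

For odd $a$ let $\theta_a(\tau):=\sum_{l\in\Z}(-1)^lq^{\nu_{a+2Tl}}$, so that $\theta_{-a}=\theta_a=-\theta_{a+2T}$. Let $\theta$ be the vector of the $\theta_a$ with $0<a<T$, and let $\chi:=\theta/\eta$. The classical transformation law of unary theta functions states that
\[
\chi(\gamma\tau)=\rho(\gamma)\chi(\tau),
\]
where $\rho$ is a unitary representation of $\Gamma$ which is trivial on $\Gamma(T_0)$ for some multiple $T_0$ of $24T$. In particular $y^{1/4}|\theta(\tau)|$ is invariant, and so
\begin{equation}\label{thetabd}
|\theta(\tau)|\ll y^{-1/4}e^{-\delta y}\quad\text{for some }\delta>0.
\end{equation}
The principal part of $\chi$ is $P(\tau):=\sum_be(-\mu_b\tau)\mathbf e_b$, where the $\mathbf e_b$ are standard basis vectors. We put $P_\gamma(\tau):=\rho(\gamma)^{-1}P(\gamma\tau)$. This function depends only on $\Gamma_\infty\gamma$. It is also defined on the lower half-plane, where it is bounded. A dot denotes the bilinear product of vectors.

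\subsection{The Cohen--Kuznetsov expansion}
Let $D:=\frac1{2\pi i}\partial_\tau$. The Maass operators in weight $w$ are $R:=2i\partial_\tau+w/y$ and $L:=-2iy^2\partial_{\bar\tau}$. A formal series $G=\sum_{j\ge0}G_j(\tau)u^{2j-1}$ with smooth coefficients has a unique expansion
\[
G=\sum_{j\ge0}\Lambda_j(u,D)[G]_j,
\]
in which $[G]_j$ is a linear combination of the $D^lG_{j-l}$ with constant coefficients. Put
\[
(G|\gamma)(u,\tau):=\frac{\eta(\gamma\tau)}{(c\tau+d)\eta(\tau)}\exp\Big(-\frac{iTcu^2}{4\pi(c\tau+d)}\Big)G\Big(\frac u{c\tau+d},\gamma\tau\Big).
\]
We use the identities of Cohen and Kuznetsov (see \cite[\S5.2]{Za}):
\begin{equation}\label{CK}
e^{Tu^2/(8\pi y)}\Lambda_j(u,D)f=\Lambda_j\big(u,-\tfrac R{4\pi}\big)f,\qquad[G|\gamma]_j=[G]_j|_j\gamma .
\end{equation}
They do not require holomorphy. The first restates the formula
\[
\big(-\tfrac R{4\pi}\big)^lf=\sum_{m=0}^l\tbinom lm(w+m)_{l-m}(-4\pi y)^{m-l}D^mf,
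\]
and the second follows from the first because $R$ commutes with the action of $\Gamma$.

\subsection{Three analytic results}
Let $\Delta:=RL=y^2(\partial_x^2+\partial_y^2)-iwy(\partial_x+i\partial_y)$. Our multiplier is not singular at the cusp, so there are no Eisenstein series.

\begin{lem}[\cite{Ro}; see also {\cite[\S2]{AA2}}]\label{spec}
For $j\ge1$, the operator $\Delta$ is self-adjoint on $\{f\in\cH_j:\Delta f\in\cH_j\}$. Its spectrum is discrete and lies in $(-\infty,0]$, and its kernel is $\cS_j$.
\end{lem}

\begin{lem}[\cite{AA2,Su}]\label{kloo}
Let $n\ge1$, $m\in\Z$, $X\ge1$ and $H:=(|m|+1)n$. Then
\begin{align}
\sum_{k\le X}\frac{|A_k(n,m)|}k&\ll X^{1/2}(HX)^\eps,\label{weil}\\
\sum_{k\le X}\frac{A_k(n,m)}k&\ll\big(X^{1/6}+H^{1/4}\big)(HX)^\eps\qquad\text{if }m\le0.\label{kuz}
\end{align}
\end{lem}

Indeed, $\sqrt i\,A_k(n,m)$ is the Kloosterman sum of \cite{AA2} for the eta multiplier with indices $1-m$ and $1-n$. The estimate \eqref{weil} is the average Weil bound for this multiplier (see \cite{AA2} and \cite[Definition 1.1 and \S2]{Su}). For $n\ge2$, \eqref{kuz} is \cite[Theorem 1.3]{AA2}. The case $n=1$ is included in \cite[Theorem 1.1]{Su}. The main term there vanishes, since by \cite{AA2} the only eigenform below $\frac14$ is $y^{1/4}\eta$, which has no negative frequencies.

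\begin{lem}[see \cite{St}]\label{horo}
Let $\Psi$ be a bounded continuous function on $\pm\Gamma(T_0)\backslash\mathrm{SL}_2(\R)$, and let $g_\tau:=y^{-1/2}\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. As $y\to0$, the average of $\Psi(g_\tau)$ over any fixed interval of $x$ tends to the mean value of $\Psi$.
\end{lem}

\section{Relation of Moments to a Lattice Sum}

Put
\[
F(u,\tau):=\frac1{\eta(\tau)}\sum_{l\in\Z}\frac{(-1)^lq^{Tl^2/2}}{2\sinh(u/2+\pi il\tau)}.
\]
Expanding the geometric series shows that for $r>0$ the coefficient of $u^r/r!$ in $2\sinh(u/2)F$ is $\sum_nm_T^r(n)q^N$ (see \cite[\S3]{Wa}). Write $[F]_j=\sum_{n\ge0}c_j(n)q^N$. Then
\begin{equation}\label{mom}
m_T^r(n)=\sum_{j=0}^{r/2}Q_{r,j}(N)c_j(n),\qquad c_0(n)=p(n),\qquad c_j(0)=\alpha_j.
\end{equation}

For $\Re Z>0$ define
\begin{equation}\label{kappa}
\kappa(u,Z):=\frac{\sqrt T}{2\pi}\,uZ^{-3/2}e^{-Tu^2/(4\pi Z)}=2\int_0^\infty\sin\big(u\sqrt{2Tt}\big)e^{-2\pi tZ}dt.
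\end{equation}
Let $\sigma$ be a variable in the lower half-plane, and let $Z=i(\sigma-\tau)$. For a holomorphic vector-valued function $f(\tau,\sigma)$ which is bounded in $\sigma$, put
\begin{align*}
\Omega(f)&:=f(\tau,\sigma)\cdot\theta(-\sigma)\,\kappa(u,Z)\,i\,d\sigma,\\
\cN(f)&:=\int_{\bar\tau}^{-i\infty}\Omega(f)=\int_y^\infty f(\tau,x-iv)\cdot\overline{\theta(x+iv)}\,\kappa(u,y+v)\,dv,
\end{align*}
and $\cN_j(f):=[\cN(f)]_j$. The completion of $F$ is $\wF:=F-\cN(\chi(\tau))$.

\begin{prop}\label{lattice}
With $\lambda=l\tau+l'$ we have
\[
e^{Tu^2/(8\pi y)}\eta(\tau)\wF(u,\tau)=\sum_{l,l'\in\Z}(-1)^{l+l'+ll'}\frac{e^{-\pi T|\lambda|^2/(2y)}}{u+2\pi i\lambda}.
\]
In particular $[\wF]_j|_j\gamma=[\wF]_j$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
For small $u\neq0$ and $Z\ge2y$, consider
\[
\mathcal L(Z):=\sum_{l,l'}(-1)^{l+l'}q^{Tl^2/2}\,\frac{e^{-T(u^2+4\pi^2\lambda^2)/(4\pi Z)}}{u+2\pi i\lambda}.
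\]
Since $|\lambda|^2=\lambda^2-2ily\lambda$ and $T$ is odd, the right-hand side of the proposition is $e^{Tu^2/(8\pi y)}\mathcal L(2y)$.

The function $l'\mapsto e^{-\pi T\lambda^2/Z}$ tends to $1$ as $Z\to\infty$, and its variation is $O_\tau((1+|l|)e^{\pi Tl^2y/2})$. Partial summation and the partial fraction expansion of $1/\sinh$ therefore give $\mathcal L(Z)\to\eta F$.

Differentiation in $Z$ replaces $(u+2\pi i\lambda)^{-1}$ by $T(u-2\pi i\lambda)/(4\pi Z^2)$, and the part which is odd in $\lambda$ cancels. Poisson summation in $l'$ then gives
\[
\mathcal L'(Z)=\kappa(u,Z)\sum_ae^{-2\pi\nu_aZ}\sum_{l\in\Z}(-1)^lq^{l(Tl+a)/2}=\kappa(u,Z)\,\theta(\tau)\cdot\theta(iZ-\tau).
\]
Integrating over $Z\ge2y$ yields $\mathcal L(2y)=\eta\wF$.

The sign $(-1)^{l+l'+ll'}$ equals $1$ exactly when $\lambda\in2(\Z\tau+\Z)$. So the lattice sum is multiplied by $c\tau+d$ under $(u,\tau)\mapsto(u/(c\tau+d),\gamma\tau)$. Hence $\wF|\gamma=\wF$, and \eqref{CK} gives the last assertion.
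\end{proof}

We can now compute the cuspidal part of $[\wF]_j$. Put $g_j:=0$ for $j\le5$, and
\[
g_j:=\sum_{m\ge1}p(m)\omega_j(M)\mathcal P_m=\sum_{n\ge1}g_j(n)q^N\qquad(j\ge6).
\]
This series converges absolutely in $\cS_j$, because $p(m)\le e^{\pi\sqrt{2m/3}}$, $\omega_j(M)\ll M^je^{-2\pi\sqrt{2TM}}$, and the remaining factors are polynomially bounded in $m$. The same applies to the double series for $g_j(n)$. Let
\[
\xi_j(y):=\frac{2(-1)^j}{(2\pi)^{2j}}\sum_{l\ge1}\frac{(-1)^{l-1}}{l^{2j}}e^{-\pi Tl^2/(2y)}.
\]

\begin{prop}\label{cusp}
For $j\ge1$ and $f\in\cS_j$,
\[
\langle[\wF]_j,f\rangle=\int_0^\infty\xi_j(y)y^{w-2}\int_0^1\frac{\overline{f(\tau)}}{\eta(\tau)}\,dx\,dy=\langle g_j,f\rangle.
\]
\end{prop}

\begin{proof}
We may assume $j\ge6$. Let $\widetilde F_j$ be the coefficient of $u^{2j-1}$ in $e^{Tu^2/(8\pi y)}\wF$. By \eqref{CK}, $\widetilde F_j-[\wF]_j$ is the image under $R$ of an invariant function of weight $w-2$. At the cusp all these functions are $O(y^Ce^{\pi y/12})$, while $f\ll e^{-23\pi y/12}$. So the products converge, and Stokes' theorem gives $\langle[\wF]_j,f\rangle=\langle\widetilde F_j,f\rangle$.

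In Proposition \ref{lattice}, write each $\lambda\ne0$ as $\pm l(c\tau+d)$ with $l\ge1$ and $(c,d)=1$. The corresponding sign is $(-1)^l$, so
\[
\widetilde F_j=\sum_\gamma\big(\xi_j(y)/\eta\big)\big|_j\gamma.
\]
For $y\le1$ we have $\xi_j(y)\ll e^{-\pi T/(2y)}$ and $1/\eta\ll e^{\pi/(12y)}$. We may therefore unfold, which gives the first equality. The inner integral equals $\sum_{m\ge1}p(m)\overline{f(m)}e^{-4\pi My}$. The second equality now follows from \eqref{pet} and the formula $\int_0^\infty e^{-t-X^2/t}t^{\nu-1}dt=2X^\nu K_\nu(2X)$.
\end{proof}

\section{Transformation Laws for the Principal Part}

In Sections 4--6 we fix $j\ge1$. The role of the principal part of $[\wF]_j$ will be played by
\[
\phi:=\alpha_jq^{-1/24}-\cN_j\big(P(\tau)-P(\sigma)\big).
\]
The term $P(\sigma)$ is there to make $y^{w/2}\phi$ small near the real axis when $j=1$. Put $\psi:=2y\,\partial_y\phi$ and $f_\gamma(\tau,\sigma):=P_\gamma(\tau)-P_\gamma(\sigma)$.

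The operator $[\,\cdot\,]_j$ involves only $\partial_\tau$, so it commutes with our integrations in $\sigma$. There are constants $\beta_l$, depending on $j$ and $T$, such that
\begin{equation}\label{shape}
[f\kappa]_j=\sum_{l=0}^{j-1}\beta_l\,Z^{l-j-\frac12}\,\partial_\tau^lf,\qquad\text{and }\beta_0=0\text{ if }j\ge2.
\end{equation}
For the last assertion, note that $\Lambda_1(u,t)=\sin(u\sqrt{2Tt})/\sqrt{2Tt}$. So by \eqref{kappa}, $\kappa$ is a multiple of $\Lambda_1(u,D)Z^{-3/2}$.

We apply $L$ and then $R$ to $\cN_j$, using \eqref{shape}. For $j=1$ we also use that $R$ annihilates $y^{1/2}\bar\theta$ in weight $-\frac12$. This gives constants $\beta'_l$ with
\begin{equation}\label{lapN}
\Delta\,\cN_j\big(f(\tau)-g(\sigma)\big)=\sum_{l=1}^j\beta_l'\,y^{l-j+\frac12}f^{(l)}(\tau)\cdot\overline{\theta(\tau)}.
\end{equation}

\begin{lem}\label{trans}
If $\gamma$ corresponds to $h/k$, then $\phi|_j\gamma=H_\gamma-\cN_j(f_\gamma)$, where $H_\gamma$ is the holomorphic function
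\[
H_\gamma:=\alpha_jq^{-1/24}|_j\gamma+\bigg[\int_{h/k}^{-i\infty}\Omega(f_\gamma)\bigg]_j.
\]
\end{lem}

\begin{proof}
Let $J:=\eta(\gamma\tau)\overline{\eta(\gamma\bar\sigma)}/(\eta(\tau)\overline{\eta(\bar\sigma)})$, so that $J^2=(c\tau+d)(c\sigma+d)$. Consider the substitution $(u,\tau,\sigma)\mapsto(u/(c\tau+d),\gamma\tau,\gamma\sigma)$. It multiplies $Z^{-1/2}$ by $J$; the sign can be checked at $\sigma=\bar\tau$. It adds $iTcu^2/(4\pi(c\tau+d))$ to the exponent in $\kappa$, and it divides $d\sigma$ by $(c\sigma+d)^2$. Since $\theta(-\sigma)=\overline{\eta(\bar\sigma)\chi(\bar\sigma)}$ and $\rho$ is unitary, all automorphy factors cancel, and
\[
\cN\big(P(\tau)-P(\sigma)\big)\big|\gamma=\int_{\bar\tau}^{h/k}\Omega(f_\gamma).
\]
The lemma follows from Cauchy's theorem and \eqref{CK}.
\end{proof}

\begin{lem}\label{seed}
{\rm(a)} The Fourier expansion of $\phi$ in $x$ has only negative frequencies. The function $[\wF]_j-\phi$ and its image under $\Delta$ decay exponentially as $y\to\infty$.

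{\rm(b)} For $y\le2$ we have $y^{w/2}\phi\ll y^{3/4}$ and $y^{w/2}(|\psi|+|\Delta\phi|)\ll y$.

{\rm(c)} There are finite complex measures $\mathfrak m_b$ on $[1,\infty)$ such that, for $y\le2$,
\[
y^{\frac w2-1}\psi(\tau)=\sum_be(-\mu_bx)\int y^{1/4}\,\overline{\theta_b(x+ity)}\,d\mathfrak m_b(t)+O(y^{3/4}).
\]
\end{lem}

\begin{proof}
By \eqref{shape},
\[
\phi=\alpha_jq^{-1/24}-\sum_bq^{-\mu_b}\int_y^\infty(y+v)^{\frac12-j}E_b(y+v)\,\overline{\theta_b(x+iv)}\,dv.
\]
Here $E_b(Z)$ is a polynomial if $j\ge2$, and a multiple of $(1-e^{-2\pi\mu_bZ})/Z$ if $j=1$. So the frequencies are negative. The decay in (a) follows from \eqref{thetabd} and \eqref{lapN}, because $c_j(0)=\alpha_j$ and $\chi(\tau)-P(\tau)+P(\sigma)$ is bounded for $y\ge\frac12$.

The display and \eqref{thetabd} give the bound for $\phi$, and \eqref{lapN} gives the bound for $\Delta\phi$. Now differentiate the display in $y$ and multiply by $2y^{w/2}$. At the cost of $O(y^{3/4})$, we may replace $q^{-\mu_b}$ by $e(-\mu_bx)$ and $E_b$ by $E_b(0)$. Substituting $v=ty$ gives (c), where $\mathfrak m_b/(2E_b(0))$ consists of a point mass $2^{1/2-j}$ at $t=1$ and the density $(j-\frac12)(1+t)^{-1/2-j}$. The bound for $\psi$ follows from (c) and \eqref{thetabd}.
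\end{proof}

\section{The Contributions of the Roots of Unity}

\subsection{Kloosterman sums}
We extend the row index of $\rho(\gamma)^{-1}$ to all odd integers by the rules satisfied by the $\theta_a$. Let $S_k^*$ be the maximum of $|S_{k,b}(n,a)|$ over all $a$, $b$ and $n\in\Z$, with $S_k^*=0$ if $T\le3$.

\begin{lem}\label{Ssum}
We have
\[
S_{k,b}(n,a)=\sumh\big(\rho(\gamma)^{-1}\big)_{ab}\,e\Big(-\frac{(N+\nu_a)h+\mu_bh'}k\Big)
\qquad\text{and}\qquad\sum_{k\le X}S_k^*\ll X^{\frac32+\eps}.
\]
\end{lem}

\begin{proof}
Poisson summation gives
\[
e\Big(-\frac{\nu_ah}k\Big)\theta_a\Big(\frac hk+iz\Big)=\frac1{2k\sqrt{Tz}}\sum_{\beta\in\Z}e^{-\frac{2\pi\nu_\beta}{k^2z}}\sum_{l\bmod2k}(-1)^le\Big(\frac{hl(Tl+a)}{2k}+\frac{\beta(a+2Tl)}{4Tk}\Big).
\]
Divide by $\eta$, using \eqref{eta}, and compare the coefficient of $e^{2\pi\mu_b/(k^2z)}$ with that in $\chi(\tau)=\rho(\gamma)^{-1}\chi(\gamma\tau)$. Only $\beta=\pm b$ contributes. Multiplying by $e(-Nh/k)$ and summing over $h$ proves the identity.

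The summand depends only on $h,h'$ modulo $k$. So we may let both run modulo $T_0k$, subject to $hh'\equiv-1\pmod k$, and divide by $T_0^2$. Write $k=k_1k_2$ with $k_1\mid T_0^\infty$ and $(k_2,T_0)=1$. The matrix $\gamma$ modulo $T_0$ depends only on $h,h'$ modulo $T_0k_1$. By the Chinese remainder theorem, our sum is the product of a sum of $O(k_1)$ bounded terms and a classical Kloosterman sum modulo $k_2$. One argument of the latter is a unit times the fixed nonzero integer $T_0\mu_b$. Weil's bound gives $S_k^*\ll k_1k_2^{1/2+\eps}$. This suffices, since $\sum_{k_1\mid T_0^\infty}k_1^{-1/2}$ converges.
\end{proof}

For $n\ge1$ and $v>0$ put
\[
\Theta_{k,b}(v):=\sum_aS_{k,b}(n,a)e^{-2\pi\nu_av},\qquad W_{k,b}(v):=\big(1-e^{-2\pi\mu_b/(k^2v)}\big)\Theta_{k,b}(v).
\]
Let $\|\cdot\|_1$ be the norm of $L^1(0,\infty)$. Clearly $\Theta_{k,b}(v)\ll S_k^*v^{-1/2}$ and $\|\Theta_{k,b}\|_1\ll S_k^*$. Lemma \ref{Ssum}, the relation $\rho(\gamma)\theta(\tau)=\theta(\gamma\tau)\eta(\tau)/\eta(\gamma\tau)$, and \eqref{eta} give a second expansion:
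\begin{equation}\label{dual}
\begin{aligned}
\Theta_{k,b}(v)&=\sumh e\Big(-\frac{Nh+\mu_bh'}k\Big)\,\rho(\gamma)^{-1}\mathbf e_b\cdot\overline{\theta\big(\tfrac hk+iv\big)}\\
&=\frac1{\sqrt{kv}}\sum_{l\in\Z}(-1)^lA_k\Big(n,-\frac{l(Tl+b)}2\Big)e^{-2\pi\nu_{b+2Tl}/(k^2v)}.
\end{aligned}
\end{equation}
Playing the two expansions against each other gives the key estimate.

\begin{lem}\label{W}
For $1\le X\le X'\le2X$,
\[
\sum_{X<k\le2X}\|W_{k,b}\|_1\ll(nX)^\eps,\qquad\Big\|\sum_{X<k\le X'}W_{k,b}\Big\|_1\ll n^{1/4}X^{-1/6}(nX)^\eps.
\]
\end{lem}

\begin{proof}
Substitute $v=t/X^2$, so that $1-e^{-2\pi\mu_b/(k^2v)}\ll1/t$. Let $1\le t_0\le X^2$. By Lemma \ref{Ssum}, the range $t\ge t_0$ contributes $O(X^{1/2+\eps}t_0^{-1/2})$ to both expressions.

For $t\le t_0$ we use \eqref{dual}, and note that $l(Tl+b)\ge0$. Put $\nu=\nu_{b+2Tl}$. In $W_{k,b}$, the weight attached to $A_k(n,-l(Tl+b)/2)/k$ is a product of three monotone functions of $k$. Its size and its variation are $O(X^{3/2}t^{-3/2}e^{-\pi\nu/(2t)})$. Also $\sum_l\nu^\delta e^{-\pi\nu/(2t)}\ll_\delta t^{1/2+\delta}$ for all $t,\delta>0$. Hence, by \eqref{weil}, this range contributes
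\[
\ll(nX)^\eps\int_0^{t_0}t^{-1+\eps}\,dt
\]
to the first expression. By \eqref{kuz} and partial summation, it contributes
\[
\ll(nX)^\eps X^{-1/2}\int_0^{t_0}\big(X^{1/6}+(nt)^{1/4}\big)t^{-1+\eps}\,dt
\]
to the second. Take $t_0=X$ in the first case and $t_0=X^{4/3}$ in the second.
\end{proof}

\subsection{The expansion of $\chi$}
We need Rademacher's classical expansion in weight $0$ in the following form.

\begin{lem}\label{chi}
For $l\ge1$ and $0<s\le1$, let $X_l(\tau,s):=\sum'_\gamma(\Im\gamma\tau)^sP_\gamma^{(l)}(\tau)$. Then $X_l\ll_ly^{-l}$ for $y\ge\frac12$, uniformly in $s$, and $X_l\to\chi^{(l)}-P^{(l)}$ as $s\to0$. If $N+\nu_a>0$, then the coefficient of $q^{N+\nu_a}$ in $\theta_a/\eta$ is
\begin{equation}\label{radchi}
\sum_{k\ge1}\sum_bS_{k,b}(n,a)\,\cI_{k,b}(N+\nu_a).
\end{equation}
\end{lem}

\begin{proof}
Let $t=N+\nu_a$ with $n\in\Z$. By Lemma \ref{Ssum}, the coefficient of $e(tx)$ in the $a$-th component of $X_l$ is
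\[
\sum_{k,b}k^{-2s}S_{k,b}(n,a)\int_\R\Big(\frac y{|\tau|^2}\Big)^s\,\partial_\tau^l\Big(e\Big(\frac{\mu_b}{k^2\tau}\Big)\Big)e(-tx)\,dx.
\]
For $y$ bounded away from $0$, two integrations by parts show that the integral is $O(k^{-2}y^{-l}(1+|t|y)^{-2})$. This gives the bound for $X_l$ and allows us to let $s\to0$ termwise. By \eqref{lap2}, the limit is $\chi_*^{(l)}$, where $\chi_*$ is the $q$-series with positive exponents and coefficients \eqref{radchi}.

The function $y^sP'+X_1$ is a Poincar\'e series of weight $2$ for $\rho$. Hence $f:=\chi'-P'-\chi_*'$ is a cusp form of weight $2$ for $\rho$. Its $b$-th component is $O(|q|^{1-\mu_b})$, so its Petersson products with $\chi'$ and with $y^sP'+X_1$ converge absolutely. The first vanishes by Stokes' theorem. The second vanishes by unfolding, since $P'$ has only negative frequencies. Letting $s\to0$ shows that $f$ is orthogonal to itself, so $f=0$.
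\end{proof}

\subsection{The Fourier integrals}
Fix $n\ge1$ and put
\[
G_k(\tau):=\sumh e\Big(-\frac{Nh}k\Big)(\phi|_j\gamma)\Big(\frac hk+\tau\Big)=G_k^+(\tau)-G_k^-(\tau),
\]
where the two parts come from $H_\gamma$ and $\cN_j(f_\gamma)$ in Lemma \ref{trans}. With $\tau=iz$, equations \eqref{slashq} and \eqref{dual} and Lemma \ref{Ssum} give
\begin{align*}
G_k^+&=(-1)^j\alpha_jA_k(n)(kz)^{-w}e^{\frac\pi{12k^2z}}+\sum_b\int_0^\infty\Big[\Big(e^{\frac{2\pi\mu_b}{k^2z}}-e^{-\frac{2\pi\mu_b}{k^2v}}\Big)\kappa(u,z+v)\Big]_j\Theta_{k,b}(v)\,dv,\\
G_k^-&=\sum_{a,b}S_{k,b}(n,a)\bigg[\int_{\bar\tau}^{-i\infty}\Big(e\Big(\frac{\mu_b}{k^2\tau}\Big)-e\Big(\frac{\mu_b}{k^2\sigma}\Big)\Big)e(-\nu_a\sigma)\kappa(u,Z)\,i\,d\sigma\bigg]_j.
\end{align*}
Define $c_{j,k}(n):=\int_\R G_k^+(\tau)q^{-N}dx$, which does not depend on $y$. We also put
\[
c_{0,k}(n):=\frac{2\pi A_k(n)}{k(24N)^{3/4}}I_{\frac32}\Big(\frac{\pi\sqrt{24N}}{6k}\Big),
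\]
so that Rademacher's formula \cite{Ra} reads $p(n)=\sum_kc_{0,k}(n)$.

\begin{prop}\label{four}
{\rm(a)} The series $\sum_kG_k^+$ and $\sum_kG_k^-$ converge in $L^1(\R\times[3,4])$.

{\rm(b)} For $3\le y\le4$ we have $\sum_k\int_\R G_k^-q^{-N}dx=\int_0^1\cN_j(\chi(\tau))q^{-N}dx$.

{\rm(c)} We have $\sum_{j=0}^{r/2}Q_{r,j}(N)c_{j,k}(n)=\cA_k(n)+\cB_k(n)$.
\end{prop}

\begin{proof}
(a) Let $3\le y\le4$. The difference of exponentials in $G_k^-$ and its $\tau$-derivatives are $O(Zk^{-2}|\tau|^{-2})$. So $G_k^-\ll S_k^*k^{-2}|\tau|^{-2}$, which is summable by Lemma \ref{Ssum}.

The first term of $G_k^+$ is $(-1)^j\alpha_jA_k(n)(kz)^{-w}+O(k^{-5/2}|\tau|^{-2})$, and $\sum_kA_k(n)k^{-w}$ converges by \eqref{kuz}. In the second term, write the difference of exponentials as
\begin{equation}\label{split}
\big(e^{2\pi\mu_b/(k^2z)}-1\big)+\big(1-e^{-2\pi\mu_b/(k^2v)}\big).
\end{equation}
The first summand contributes $O(S_k^*k^{-2}|\tau|^{-2})$. By \eqref{shape}, the second contributes only if $j=1$, when it gives $\beta_0\int_0^\infty(z+v)^{-3/2}W_{k,b}(v)\,dv$. Now $|z+v|\ge|\tau|$, and $\sum_kW_{k,b}$ converges in $L^1(0,\infty)$ by Lemma \ref{W}.

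(b) Substitute $\sigma=\tau-iZ$ with $Z\ge2y$, so that $e(-\nu_a\sigma)=q^{-\nu_a}e^{-2\pi\nu_aZ}$. By \eqref{lap2}, the function $x\mapsto e(\mu_b/(k^2\sigma))-1$ has no positive frequencies. Using \eqref{lap2} for the other exponential as well, we get
\[
q^N\int_\R G_k^-q^{-N}dx=\sum_{a,b}S_{k,b}(n,a)\,\cI_{k,b}(N+\nu_a)\bigg[q^N\int_{2y}^\infty e^{-2\pi\nu_aZ}\kappa(u,Z)\,dZ\bigg]_j.
\]
The sum over $k,a,b$ converges absolutely. By \eqref{radchi}, it is the term of frequency $N$ in $\cN_j(\chi(\tau))$.

(c) By \eqref{lap1}, the first terms of the $G_k^+$, together with $c_{0,k}(n)$, give $\cA_k(n)$. The functional $\int_\R(\cdot)\,q^{-N}dx$ turns $D$ into multiplication by $N$. So if we multiply the contributions of the second terms by $\Lambda_j(u,N)$ and sum over $j$, the brackets $[\,\cdot\,]_j$ disappear. By \eqref{lap2} and \eqref{kappa}, the result is
\[
2\sum_b\int_0^\infty\Theta_{k,b}(v)\int_0^\infty\sin\big(u\sqrt{2T\min(t,N)}\big)\,\cI_{k,b}(N-t)e^{-2\pi tv}\,dt\,dv.
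\]
Here the two summands in \eqref{split} give the ranges $t<N$ and $t>N$, respectively. The coefficient of $u^r/r!$ in $2\sinh(u/2)\sin(u\sqrt{2Tt})$ is $2\Pi(t)$, where $\Pi(t):=\Im[(\frac12+i\sqrt{2Tt})^r]$. The second terms therefore contribute
\begin{equation}\label{Bk}
4\sum_b\int_0^\infty\Theta_{k,b}(v)\int_0^\infty\Pi(\min(t,N))\,\cI_{k,b}(N-t)e^{-2\pi tv}\,dt\,dv.
\end{equation}
Integration over $v$ turns this into $\cB_k(n)$. Everything converges absolutely, since $\sum_a(t+\nu_a)^{-1}\ll t^{-1/2}$ and $\cI_{k,b}(-t)\ll_kt^{-3/4}$ for $t>0$.
\end{proof}

\section{The Method of Hecke and Selberg}

\begin{prop}\label{main}
For $j\ge1$ and $n\ge1$ we have $c_j(n)=\sum_{k\ge1}c_{j,k}(n)+g_j(n)$.
\end{prop}

The proof occupies this section. Choose a smooth function $\varpi>0$ with $\varpi(y)=y$ for $y\le2$ and $\varpi(y)=1$ for $y\ge3$. Put
\[
U_s:=[\wF]_j-\sum_\gamma(\varpi^s\phi)|_j\gamma\qquad(\Re s>\tfrac14).
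\]
For $\tau\in\cF$ and nontrivial $\gamma$ we have $\Im\gamma\tau\le2$. We also have the standard bound
\begin{equation}\label{eis}
\sumg(\Im\gamma\tau)^{1+\delta}\ll\delta^{-1}\qquad(\tau\in\cF,\ 0<\delta\le1).
\end{equation}
By Lemma \ref{seed}, the series converges absolutely and $U_s\in\cH_j$.

\subsection{Analytic continuation}
Let $\Delta_s:=\Delta-s(s+w-1)$. A direct computation gives $\Delta_s(y^s\phi)=y^s(\Delta\phi+s\psi)$. Hence $\Delta_sU_s=V_s$, where on $\cF$
\begin{equation}\label{Vs}
V_s=\Delta_s\big([\wF]_j-\varpi^s\phi\big)-\sumg(\Im\gamma\tau)^s\Delta(\phi|_j\gamma)-s\sumg(\Im\gamma\tau)^s\,\psi|_j\gamma.
\end{equation}
By Lemma \ref{seed} and \eqref{eis}, $V_s$ is a holomorphic function of $s$ with values in $\cH_j$ on the larger half-plane $\Re s>0$. There $s(s+w-1)\notin(-\infty,0]$. So by Lemma \ref{spec}, the formula $U_s=\Delta_s^{-1}V_s$ continues $U_s$ holomorphically to $\Re s>0$.

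\subsection{The limit $s\to0$}
\begin{lem}\label{limit}
As $s\to0$ through positive values, $U_s\to g_j$ weakly in $\cH_j$.
\end{lem}

\begin{proof}
We first show that $V_s\to0$ weakly. The first term of \eqref{Vs} tends in norm to $\Delta([\wF]_j-\phi)$, which by \eqref{lapN} equals
\[
-\sum_{l=1}^j\beta_l'y^{l-j+\frac12}(\chi-P)^{(l)}\cdot\bar\theta.
\]
By Lemma \ref{trans} and \eqref{lapN}, the second term, with its sign, is $\sum_l\beta_l'y^{l-j+1/2}X_l\cdot\bar\theta$. Lemma \ref{chi} and dominated convergence show that the sum of these two terms tends to $0$ in norm.

The third term is bounded in $\cH_j$, by Lemma \ref{seed}(b) and \eqref{eis}. So it suffices to test it against a continuous invariant function $f$ with compact support modulo $\Gamma$. After unfolding, the product is, up to sign,
\begin{equation}\label{test}
s\int_0^{1/2}y^{s-1}\bigg(\int_0^1y^{w-1}\psi\bar f\,dx\bigg)dy+O(s).
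\end{equation}
For $g\in\mathrm{SL}_2(\R)$ with bottom row $(c,d)$, and $t\ge1$, put
\[
\Psi_{b,t}(g):=f(gi)\,\theta_b(g(it))\,(ci+d)^{-2j}\Big(\frac{ci+d}{cit+d}\Big)^{1/2},
\]
with the principal square root. The multipliers of $f$ and $\theta_b$ cancel on $\Gamma(T_0)$, so Lemma \ref{horo} applies to $\Psi_{b,t}$. Moreover $\Psi_{b,t}(g_\tau)=y^jf(\tau)\theta_b(x+ity)$, which is bounded uniformly in $t$. By Lemma \ref{seed}(c), the inner integral in \eqref{test} is
\[
\sum_b\int\frac1{T_0}\int_0^{T_0}e(-\mu_bx)\,\overline{\Psi_{b,t}(g_\tau)}\,dx\,d\mathfrak m_b(t)+O(y^{3/4}).
\]
The function $e(-\mu_bx)$ has mean zero on $[0,T_0]$. Approximating it by step functions and using Lemma \ref{horo}, we see that this expression tends to $0$ as $y\to0$. Hence \eqref{test} tends to $0$ with $s$.

By Lemma \ref{spec}, $\Delta_s^{-1}$ is norm continuous at $s=0$ on $\cS_j^\perp$. So the component of $U_s$ in $\cS_j^\perp$ tends weakly to $0$. Finally let $f\in\cS_j$. For $\Re s>\frac14$, unfolding shows that $\sum_\gamma(\varpi^s\phi)|_j\gamma$ is orthogonal to $f$, because $\phi$ has only negative frequencies. Thus $\langle U_s,f\rangle=\langle g_j,f\rangle$ by Proposition \ref{cusp}. By analytic continuation, this persists for $\Re s>0$.
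\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Apply the bounded functional $U\mapsto\int_3^4\int_0^1Uq^{-N}dx\,dy$ to $U_s$. The trivial coset contributes nothing, by Lemma \ref{seed}(a). For $\Re s>\frac14$ the value is therefore
\[
c_j(n)-\int_3^4\!\!\int_0^1\cN_j(\chi(\tau))q^{-N}dx\,dy-\int_3^4\!\!\int_\R\Big(\frac y{|\tau|^2}\Big)^s\sum_{k\ge1}\frac{G_k(\tau)}{k^{2s}}\,q^{-N}dx\,dy.
\]
By Proposition \ref{four}(a) and Abel's theorem, the Dirichlet series is holomorphic in $\Re s>0$ with values in $L^1(\R\times[3,4])$, and it tends to $\sum_kG_k$ as $s\to0^+$. So the formula holds for $\Re s>0$, and we may let $s\to0^+$. By Proposition \ref{four}(b) the limit is $c_j(n)-\sum_kc_{j,k}(n)$. By Lemma \ref{limit} it is $g_j(n)$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem A}
Insert Proposition \ref{main} and Rademacher's formula for $p(n)$ into \eqref{mom}, and apply Proposition \ref{four}(c). \qed

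\subsection{Proof of Theorem B}
\emph{The pointwise bound.} The space $\cS_j$ is spanned by finitely many $\mathcal P_m$. For $j\ge6$, the estimate \eqref{weil} and the bound $J_{w-1}(t)\ll\min(1,t^2)$ give $g_j(n)\ll n^{j-1/2+\eps}$. Hence $\cC(n)\ll n^{(r-1)/2+\eps}$.

For $k>\sqrt n$, the Bessel functions in $\cA_k(n)$ are monotone in $k$ and are $O(n^{1/4}k^{-1/2})$. We use \eqref{weil} for $k\le n^2$, and \eqref{kuz} with partial summation for $k>n^2$. This gives $\sum_{k>\sqrt n}\cA_k(n)\ll n^{(r-1)/2+\eps}$.

For $\cB_k(n)$ we use \eqref{Bk}. Since $r$ is even, $\Pi(t)\ll n^{(r-1)/2}$ for $t\le N$. The range $t>N$ contributes
\[
4\Pi(N)\sum_b\int_0^\infty W_{k,b}(v)e^{-2\pi Nv}dv.
\]
The sum of this over $k>\sqrt n$ is $O(n^{(r-1)/2+\eps})$, by the first estimate of Lemma \ref{W} for $k\le n^2$ and the second for $k>n^2$. For $0<t<N<k^2$ we have $\cI_{k,b}(N-t)\ll k^{-2}$. So the range $t<N$ contributes
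\[
\ll n^{\frac{r-1}2}\sum_b\int_0^\infty\frac{\min(n,1/v)}{k^2}|\Theta_{k,b}(v)|\,dv\ll n^{\frac{r-1}2}\sum_b\min\Big(\|W_{k,b}\|_1,\frac{nS_k^*}{k^2}\Big).
\]
We sum this using Lemma \ref{W} for $k\le n^2$ and Lemma \ref{Ssum} for $k>n^2$, and again obtain $O(n^{(r-1)/2+\eps})$.

\emph{The mean square.} By \eqref{mom} and Proposition \ref{four}(c), it suffices to show for each $j$ that
\begin{equation}\label{ms}
\sum_{1\le n\le Y^2}\Big|c_j(n)-\sum_{k\le Y}c_{j,k}(n)\Big|^2\ll Y^{2w}.
\end{equation}
The term $c_{0,k}(n)$ is $A_k(n)k^{-5/2}$ times a fixed entire function of $N/k^2$. Expand this function in a power series and apply the large sieve inequality. For $X\ge Y$, the terms with $X<k\le2X$ then have norm $O(X^{-1/2})$ in $\ell^2(1\le n\le Y^2)$. Summing over dyadic $X$ proves \eqref{ms} for $j=0$.

For $j\ge1$, the numbers in \eqref{ms} are Fourier coefficients of $[F]_j-\sum'_{k\le Y}H_\gamma$. By Parseval's identity, it is enough to bound this function by $O(Y^w)$ on the line $y=Y^{-2}$. Let $\gamma_0$ belong to the Farey arc of order $Y$ which contains $x$. Then $\Im\gamma_0\tau\ge\frac12$, and Lemma \ref{trans} gives
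\[
[F]_j-H_{\gamma_0}=\big([\wF]_j-\phi\big)\big|_j\gamma_0+\cN_j\big(\chi(\tau)-f_{\gamma_0}\big).
\]
The function $\chi-f_{\gamma_0}$ is bounded on the disc of radius $y/2$ about $\tau$, so its $l$-th $\tau$-derivative is $O(y^{-l})$. By Lemma \ref{seed}(a), \eqref{thetabd} and \eqref{shape}, both terms on the right are $O(y^{-w/2})=O(Y^w)$.

For any other fraction $h/k$ with $k\le Y$, write $\tau=\frac hk+iz$. Then $k|z|\ge|kx-h|\ge\frac1{2Y}$ and $\Im\gamma\tau\le4$. At $\sigma=\frac hk-iv$ we therefore have
\[
f_\gamma\ll\min\Big(1,\frac1{k^2|z|}\Big)+\min\Big(1,\frac1{k^2v}\Big),\qquad\partial_\tau^lf_\gamma\ll\frac{Y^{2l-2}}{(k|z|)^2}\quad(l\ge1).
\]
Also $\int_0^\infty v^{-1/4}|z+v|^{l-j-1/2}dv\ll|z|^{l-j+1/4}$ for $l<j$. Inserting these bounds into \eqref{shape}, and using \eqref{slashq}, we find
\[
H_\gamma\ll Y^{w-\frac32}|kx-h|^{-\frac32}.
\]
For $t\ge\frac12$, there are $O(t)$ fractions with $k\le Y$ and $|kx-h|\le t/Y$. Indeed, the vectors $(k,h)$ lie in a parallelogram of area $2t$, and consecutive ones span non-overlapping triangles of area at least $\frac12$. A dyadic summation shows that these $H_\gamma$ contribute $O(Y^w)$ in total. \qed

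\subsection{Proof of Theorem C}
\begin{lem}\label{nonzero}
For every odd $T\ge1$ we have $g_6\ne0$.
\end{lem}

\begin{proof}
Write $\eta^{23}=\sum_{m\ge1}d(m)q^M$, so that $d(1)=1$, and put
\[
\mathcal J(y):=\int_0^1\overline{\eta^{23}}\,\eta^{-1}dx=\sum_{m\ge1}p(m)d(m)e^{-4\pi My}.
\]
By Proposition \ref{cusp}, $\langle g_6,\eta^{23}\rangle$ is a positive multiple of
\begin{equation}\label{pos}
\int_0^\infty\vartheta(y)\,e^{-\pi T/(2y)}\mathcal J(y)\,y^{19/2}dy,\qquad\text{where }1-2^{-12}\le\vartheta(y)\le1.
\end{equation}
On $\cF$, and hence everywhere, we have
\[
y^{1/4}|\eta|\le\Big(\frac3{\pi e}\Big)^{1/4}\prod_{l\ge1}\big(1+e^{-\pi\sqrt3\,l}\big)<0.775.
\]
So $|\mathcal J(y)|\le0.004\,y^{-11/2}$. For $y\ge\frac25$ put $t=2e^{-4\pi y}<0.0132$. Since $p(m)\le2^{m-1}$,
\[
\big|e^{23\pi y/6}\mathcal J(y)-1\big|\le\prod_{l\ge1}(1+t^l)^{23}-1<0.4.
\]
In particular, the integrand in \eqref{pos} is positive for $y\ge\frac25$.

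Divide \eqref{pos} by the value of the increasing function $e^{-\pi(T-1)/(2y)}$ at $y=\frac25$. The range $y\le\frac25$ then contributes at most
\[
0.004\,e^{-5\pi/4}\cdot\tfrac15\big(\tfrac25\big)^5<2\cdot10^{-7}
\]
in absolute value. The log-concave function $e^{-\pi/(2y)-23\pi y/6}y^{19/2}$ exceeds $7.5\cdot10^{-7}$ at $y=0.7$ and at $y=1.2$. So the interval between these points contributes more than $0.5\cdot0.59\cdot7.5\cdot10^{-7}>2\cdot10^{-7}$. Hence \eqref{pos} is positive.
\end{proof}

Now let $r\ge12$ and $G:=\sum_{n\ge1}\cC(n)q^N=\sum_jQ_{r,j}(D)g_j$. The polynomial $Q_{r,j}$ has exact degree $\frac r2-j$. Using \eqref{CK} to express the powers of $D$ through those of $R$, we obtain, as $y\to0$,
\[
y^{\frac r2-\frac14}G=\sum_{j=6}^{r/2}y^{j-\frac14}f_j+O(y).
\]
Here $f_j\in\cH_j$ is smooth, $y^{j-1/4}f_j$ is bounded, and $f_6$ is a nonzero multiple of $g_6$. The product $y^{j+j'-1/2}f_j\overline{f_{j'}}$ lifts to a bounded continuous function of weight $2(j-j')$ on $\Gamma\backslash\mathrm{SL}_2(\R)$. Its mean value is $0$ unless $j=j'$. Parseval's identity and Lemma \ref{horo} give
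\[
\lim_{y\to0}\,y^{r-\frac12}\sum_{n\ge1}|\cC(n)|^2e^{-4\pi Ny}=\frac3\pi\sum_{j=6}^{r/2}\langle f_j,f_j\rangle.
\]
The right-hand side is positive by Lemma \ref{nonzero}. Theorem C now follows from Karamata's Tauberian theorem. \qed

\end{document}
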